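\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\Sch}{\mathscr S}
\newcommand{\MS}{\mathbb M_lS^m_{\rho,\delta}}
\newcommand{\Am}{\mathcal A^m_{\rho,\delta}}
\newcommand{\At}{\widetilde A_\infty}
\newcommand{\dd}{\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

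\title[A characterization of weights for pseudo-differential operators]{A characterization of weights for linear and multilinear pseudo-differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit condition on weights that governs the boundedness of all linear or multilinear pseudo-differential operators in a H\"ormander class $S^m_{\rho,\delta}$, $0\le\rho,\delta<1$. For arbitrary locally integrable weights, the condition is necessary, and it is sufficient after an arbitrarily small loss in $m$. Under an $A_\infty$ hypothesis it is necessary and sufficient, the critical order included, both on Lebesgue spaces and on local Hardy spaces. Consequences include a complete description of the weights for the Calder\'on--Vaillancourt theorem and the exact range of power weights.
\end{abstract}

\maketitle

\section{Introduction}

A weight is a measurable function $w$ on $\R^n$ with $0<w<\infty$ almost everywhere. We write $w(E)=\int_Ew$, $\av w_E=w(E)/|E|$, and $\|f\|_{L^p(w)}=(\int|f|^pw)^{1/p}$. For $1<p<\infty$, the class $A_p$ is defined by
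$$\sup_{Q:\,\text{cubes}}\av w_Q\av{w^{1-p'}}_Q^{p-1}<\infty,$$
with the usual modification for $p=1$, and $A_\infty=\bigcup_pA_p$. For $p>1$, the $A_p$ weights are exactly those for which all Calder\'on--Zygmund operators are bounded on $L^p(w)$; see \cite[Chapter 7]{Gr}. This paper concerns the same question for pseudo-differential operators with exotic symbols.

Let $l\ge1$ and $\vec\xi=(\xi_1,\dots,\xi_l)\in(\R^n)^l$. A smooth function $\sigma$ belongs to $\MS$ if
$$|\partial_x^\alpha\partial_{\vec\xi}^\beta\sigma(x,\vec\xi)|\le C_{\alpha,\beta}(1+|\vec\xi|)^{m+\delta|\alpha|-\rho|\beta|}$$
for all $\alpha,\beta$. For $l=1$ this is H\"ormander's class $S^m_{\rho,\delta}$. For $\vec f=(f_1,\dots,f_l)$ set
$$T_\sigma\vec f(x)=\int_{(\R^n)^l}\sigma(x,\vec\xi)\prod_{j=1}^l\wh{f_j}(\xi_j)\,e^{2\pi ix\cdot(\xi_1+\dots+\xi_l)}\,d\vec\xi .$$
We ask for which weights $v,w_1,\dots,w_l$ every $\sigma\in\MS$ satisfies
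\begin{equation}\label{main}
\|T_\sigma\vec f\|_{L^p(v)}\le C_\sigma\prod_{j=1}^l\|f_j\|_{L^{p_j}(w_j)},\qquad f_1,\dots,f_l\in\Sch(\R^n).
\end{equation}

Sufficient conditions for $\rho<1$ go back to Chanillo and Torchinsky \cite{CT}, who used the sharp maximal function. After the work of Miyachi and Yabuta \cite{MY} and of Michalowski, Rule, and Staubach \cite{MRS}, Park and Tomita obtained the following.

\begin{known}[\cite{PT}]\label{thmA}
Let $0<\rho<1$, $0\le\delta\le\rho$, $1<r\le2$, $r\le p<\infty$, and $m\le-\frac nr(1-\rho)$. If $w\in A_{p/r}$ and $\sigma\in S^m_{\rho,\delta}$, then $T_\sigma$ is bounded on $L^p(w)$.
\end{known}

For multilinear operators, let $1/p=\sum_j1/p_j$, $1\le t_j\le p_j$, $p\le t_0\le\infty$, and $v_{\vec w}=\prod_jw_j^{p/p_j}$. Put
$$u_0=v_{\vec w}^{1/p},\quad \frac1{q_0}=\frac1p-\frac1{t_0},\qquad u_j=w_j^{-1/p_j},\quad\frac1{q_j}=\frac1{t_j}-\frac1{p_j}\quad(1\le j\le l).$$
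Following \cite{LMO,Ni}, we write $\vec w\in A_{\vec p,(\vec t,t_0)}$ if
\begin{equation}\label{limited}
\sup_{P:\,\text{cubes}}\prod_{j=0}^l\av{u_j}_{q_j,P}<\infty,\qquad \av u_{q,P}:=|P|^{-1/q}\|u\|_{L^q(P)}.
\end{equation}
The choice $t_1=\dots=t_l=r$, $t_0=\infty$ gives the class $A_{\vec p/r}$ of \cite{LOPTT}.

\begin{known}[\cite{PT}]\label{thmB}
Let $l\ge2$, $0<\rho=\delta<1$, $1<r\le2$, $r<p_j<\infty$, $1/p=\sum_j1/p_j$, and $m=-\frac{nl}r(1-\rho)$. If $\vec w\in A_{\vec p/r}$, then every $\sigma\in\MS$ satisfies \eqref{main} with $v=v_{\vec w}$.
\end{known}

Wang \cite{Wa} extended the bilinear case to $t_1\ne t_2$ and $\delta>\rho$. Classes \eqref{limited} with $t_0<\infty$ arise from sparse bounds. These are due to Beltran and Cladek \cite{BC} for $l=1$, with endpoint results in \cite{BRS}, and to Cao, Du, and Yabuta \cite{CDY} for $l=2$ at the critical order. In another direction, building on \cite{BB}, Beltran proved an $L^2$ inequality for all weights. Here $\mathrm M^i$ is the $i$-th iterate of the Hardy--Littlewood maximal operator.

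\begin{known}[\cite{Be}]\label{thmC}
Let $0\le\delta\le\rho<1$ and $\sigma\in S^m_{\rho,\delta}$. Then
$$\int|T_\sigma f|^2w\lesssim\int|f|^2\,\mathrm M^2\mathscr M_{\rho,m}\mathrm M^5w,\qquad \mathscr M_{\rho,m}w(x):=\sup_{0<t<1,\ |y-x|\le t^\rho}t^{-2m}\av w_{B(y,t)}.$$
\end{known}

All these results give sufficient conditions on the weights. As far as we know, no characterization has been available for $\rho<1$, even for $l=1$ and $p=2$. We now describe one. Throughout, $l\ge1$, $m\in\R$, $0\le\rho,\delta<1$, and, except in Theorem \ref{thmH},
$$0<p<\infty,\qquad1<p_1,\dots,p_l<\infty,\qquad\frac1p\le\frac1{p_1}+\dots+\frac1{p_l}.$$
We set
$$\kappa=\max(\rho,\delta),\qquad\frac1{r_0}=\max\Big(\frac1p-\frac12,0\Big),\qquad\frac1{r_j}=\max\Big(\frac12-\frac1{p_j},0\Big).$$
Let $\D_k$ be the family of half-open dyadic cubes of side $2^{-k}$, and $\D_k(Q)$ the family of those contained in $Q$. For $k\in\N_0$ put
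$$a=a(k)=\lfloor\rho k\rfloor,\qquad b=b(k)=\lfloor\kappa k\rfloor.$$
For $Q,Q'\in\D_a$ with centers $x_Q,x_{Q'}$, let $\dd(Q,Q')=1+2^a|x_Q-x_{Q'}|$.

\begin{defn}\label{defA}
Let $v,w_1,\dots,w_l$ be weights, $\omega_j=w_j^{1-p_j'}$, and $\lambda_j(I)=|I|^{-1}\omega_j(I)^{1/p_j'}$. For $R\in\D_b$ and $Q\in\D_a$ define
\begin{gather*}
U_k(R)=\big\|\{v(I)^{1/p}\}_{I\in\D_k(R)}\big\|_{\ell^{r_0}},\qquad V_k(Q)=\big\|\{U_k(R)\}_{R\in\D_b(Q)}\big\|_{\ell^p},\\
W_{j,k}(Q)=\big\|\{\lambda_j(I)\}_{I\in\D_k(Q)}\big\|_{\ell^{r_j}},\\
\Gamma_k^N=\sup_{Q_0,\dots,Q_l\in\D_a}V_k(Q_0)\prod_{j=1}^l\frac{W_{j,k}(Q_j)}{\dd(Q_0,Q_j)^N}.
\end{gather*}
We write $(v,\vec w)\in\Am$ if $\sup_{k\in\N_0}2^{km}\Gamma^N_k<\infty$ for some $N\ge0$.
\end{defn}

For example, let $l=1$, $p=p_1\ge2$, $v=w_1=w$, $\delta\le\rho$, and $r=r_1$. The terms with $Q_0=Q_1=Q$ say that
$$2^{km}\max_{I\in\D_k(Q)}\av w_I^{1/p}\Big(\sum_{I\in\D_k(Q)}\av{w^{1-p'}}_I^{r/p'}\Big)^{1/r}\le C,\qquad\ell(Q)\sim2^{-k\rho}.$$
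If one formally takes $\rho=1$ and $m=0$, this is the $A_p$ condition on small dyadic cubes.

A positive measurable function $Z$ is called temperate if $Z(x)\le C(1+|x-y|)^CZ(y)$ for some $C$ and all $x,y$. Let $\At$ be the class of products of an $A_\infty$ weight and a temperate function, so that $A_\infty\subset\At$. Our main result is the following.

\begin{theorem}\label{thmmain}
Suppose that $v,\omega_1,\dots,\omega_l\in\At$ and that $w_1,\dots,w_l$ are locally integrable. Then \eqref{main} holds for every $\sigma\in\MS$ if and only if $(v,\vec w)\in\Am$. The ``if'' part does not require the local integrability of $w_1,\dots,w_l$.
\end{theorem}

In particular, the theorem decides for every $w\in A_p$ and every $m$ whether all operators with symbols in $S^m_{\rho,\delta}$ are bounded on $L^p(w)$. Without the $\At$ hypothesis, the same condition still determines the critical order.

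\begin{theorem}\label{thmgen}
Let $v,w_1,\dots,w_l$ be weights.
\begin{enumerate}
\item If they are locally integrable and \eqref{main} holds for every $\sigma\in\MS$, then $(v,\vec w)\in\Am$. When $\delta\le\rho$, it is enough to assume \eqref{main} for the symbols independent of $x$.
\item If $\sum_k(2^{km}\Gamma_k^N)^{\min(1,p)}<\infty$ for some $N$, then \eqref{main} holds for every $\sigma\in\MS$. This is the case if $(v,\vec w)\in\mathcal A^{m'}_{\rho,\delta}$ for some $m'>m$.
\end{enumerate}
\end{theorem}

\begin{remark}
The $\At$ hypothesis cannot be deleted from Theorem \ref{thmmain}. Let $l=1$, $p=p_1=2$, $\delta\le\rho$, $m=-1/2$, $w_1=1$, and
$$v(x)=1+\sum_{i\ge1}2^i\chi_{[i,i+2^{-i}]}(x_n).$$
Then $v(I)\le2\ell(I)^{n-1}$ for dyadic $I$ with $\ell(I)\le1$, so $(v,w_1)\in\Am$. But \eqref{main} for $\sigma=(1+|\xi|^2)^{-1/4}$ would give $\|g\|_{L^2(v)}\lesssim\|g\|_{H^{1/2}}$. Translating $g$ and letting $i\to\infty$ would then bound the trace on $\{x_n=0\}$ from $H^{1/2}$ to $L^2$, which is impossible. We do not characterize the endpoint for such weights.
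\end{remark}

There is also a version for local Hardy spaces. Fix $\phi\in\Sch(\R^n)$ with $\int\phi=1$, let $\phi_t=t^{-n}\phi(\cdot/t)$, and put $\|f\|_{h^q(w)}=\|\sup_{0<t\le1}|\phi_t*f|\|_{L^q(w)}$ for $0<q<\infty$. We set $h^\infty(w)=L^\infty$.

\begin{theorem}\label{thmH}
Let $0<p<\infty$, $0<p_1,\dots,p_l\le\infty$, $1/p\le\sum_j1/p_j$, $v\in\At$, and $w_1,\dots,w_l\in A_\infty$. Then every $\sigma\in\MS$ satisfies
$$\|T_\sigma\vec f\|_{L^p(v)}\le C_\sigma\prod_{j=1}^l\|f_j\|_{h^{p_j}(w_j)},\qquad f_1,\dots,f_l\in\Sch(\R^n),$$
if and only if the condition of Definition \ref{defA} holds with $\lambda_j(I)=w_j(I)^{-1/p_j}$.
\end{theorem}

We give three applications. The first is a weighted form of the Calder\'on--Vaillancourt theorem \cite{CV}, with no a priori $A_\infty$ hypothesis.

\begin{corollary}\label{corCV}
Let $\delta\le\rho$ and let $w$ be a locally integrable weight. All operators with symbols in $S^0_{\rho,\delta}$ are bounded on $L^2(w)$ if and only if there are $C,N$ such that
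\begin{equation}\label{CVcond}
\av w_I\av{w^{-1}}_J\le C\Big(1+\frac{\operatorname{dist}(I,J)}{\ell(I)^\rho}\Big)^N
\end{equation}
for all cubes $I,J$ with $\ell(I)=\ell(J)\le1$.
\end{corollary}

For $\rho>0$, all real powers of $\log(e+1/|x|)$ satisfy \eqref{CVcond}. The second application concerns the classes \eqref{limited}.

\begin{corollary}\label{corM}
Let $1/p=\sum_j1/p_j$, $1\le t_j\le p_j$, $p\le t_0\le\infty$, and $\vec w\in A_{\vec p,(\vec t,t_0)}$. If
$$m\le-n(1-\rho)\sum_{j=1}^l\max\Big(\frac1{t_j},\frac12\Big)+n(1-\kappa)\min\Big(\frac1{t_0},\frac12\Big),$$
then every $\sigma\in\MS$ satisfies \eqref{main} with $v=v_{\vec w}$.
\end{corollary}

This contains Theorems \ref{thmA} and \ref{thmB}. For $\rho<1$ and finite $p_j$, it also contains the strong type bounds with weights \eqref{limited} that follow from \cite{BC,CDY,Wa}. It allows the limiting cases $t_j=p_j$ and $t_0=p$, where the order agrees with the unweighted orders in \cite{Fe,MT20,KMT,Wa}. The third application shows that the classes \eqref{limited} miss many admissible weights.

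\begin{corollary}\label{corP}
Let $\delta\le\rho$, $1/p=\sum_j1/p_j$, $1\le n_0\le n$, and $x'=(x_1,\dots,x_{n_0})$. Let $w_j=|x'|^{\gamma_jp_j}$ with $-n_0/p_j<\gamma_j<n_0/p_j'$, and put $\gamma_0=-\gamma_1-\dots-\gamma_l$. Then \eqref{main} holds with $v=v_{\vec w}$ for every $\sigma\in\MS$ if and only if
$$m\le-(1-\rho)\sum_{j=0}^l\max\Big(\frac n{r_j}-\gamma_j,\frac{n-n_0}{r_j}\Big),$$
with strict inequality when $\gamma_j=n_0/r_j>0$ for some $j\in\{0,\dots,l\}$.
\end{corollary}

For $l=1$, $p=2$, and $m<0$, the condition reads $|\gamma_1|\le|m|/(1-\rho)$. The classes in Corollary \ref{corM} reach only $|\gamma_1|<\frac{n_0}n|m|/(1-\rho)$.

Let us explain the proof and its debts. At frequency $2^k$ an operator acts on the cubes of $\D_a$, and on each of them it is controlled by local $L^2$ norms. Estimates of this kind underlie the unweighted theory \cite{MT20,KMT}. The quantities $V_k$ and $W_{j,k}$ measure the cost of passing between these $L^2$ norms and the weighted norms. To sum in $k$ without loss, we use the fact that choosing one cube of $\D_k$ in each cube of $\D_{b(k)}$ always gives a Carleson family. For the converse, we construct symbols that attain all the local $L^2$ bounds at once. The construction uses random signs, as in \cite{MT13}, and a truncation in the spirit of de Leeuw, Katznelson, and Kahane \cite{LKK}. The geometry of the two scales $2^{-k}$ and $2^{-k\rho}$ already appears in Theorem \ref{thmC}, which yields the sufficiency in Theorem \ref{thmmain} when $l=1$, $p=p_1=2$, $\delta\le\rho$, and $v=w_1\in A_1$.

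\medskip
\noindent{\bf Notation.}
Constants in $\lesssim$ and $\sim$ never depend on $k$, on cubes, or on the functions being estimated. The spectrum of a function is the support of its Fourier transform. We write $p_*=\min(1,p)$, $\xi_0=\xi_1+\dots+\xi_l$, and $\av h^u_I=u(I)^{-1}\int_Ihu$. The characteristic function of $E$ is $\chi_E$, and $\ell(Q)$ is the side-length of $Q$.

\medskip
\noindent{\bf Organization.}
Section \ref{secloc} contains the unweighted local estimate, and Section \ref{seckey} the weighted estimates. Sufficiency is proved in Section \ref{secsuf} and necessity in Section \ref{secnec}. The last two sections treat Hardy spaces and the corollaries.

\section{Decomposition of the operators and a local estimate}\label{secloc}

Fix $\varphi\in C^\infty(\R)$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $\xi$ in $\R^n$ or $(\R^n)^l$, put $\varphi_i(\xi)=\varphi(2^{-i}|\xi|)$ and $\psi_i=\varphi_i-\varphi_{i-1}$. On $\R^n$ let $S_i=\varphi_i(D)$, $\Delta_i=\psi_i(D)$ for $i\ge1$, and $\Delta_0=S_0$. We take $\wh\phi=\varphi_0$ in the definition of $h^q(w)$. We also fix an integer $L$ with $2^L\ge2l$.

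Call a symbol $\tau$ \emph{$k$-adapted} if
$$|\partial_x^\alpha\partial_{\vec\xi}^\beta\tau|\le C_{\alpha,\beta}2^{b|\alpha|-a|\beta|}$$
for all $\alpha,\beta$, with constants independent of $k$. For $\sigma\in\MS$, set $\sigma_0=\sigma\varphi_0(\vec\xi)$ and $\sigma_k=\sigma\psi_k(\vec\xi)$ for $k\ge1$. Then $2^{-km}\sigma_k$ is $k$-adapted, and $T_\sigma\vec f=\sum_kT_{\sigma_k}\vec f$ pointwise. By Fatou's lemma, it will suffice to estimate finite sums over $k$.

For a dyadic cube $E$ with $\ell(E)\ge2^{-k}$, for $Q\in\D_a$, and for $M\in\N$, define
$$\|g\|_{k,E}=\Big(\sum_{I\in\D_k(E)}\sup_I|g|^2\Big)^{1/2},\qquad \mathcal N_k(F,Q)=2^{kn/2}\sum_{Q'\in\D_a}\frac{\|F\|_{L^2(Q')}}{\dd(Q,Q')^M}.$$

\begin{lemma}\label{local}
Let $s_0,\dots,s_l\ge0$, and let $\tau$ be $k$-adapted and supported where $|\xi_j|\le2^{k+L+2-s_j}$ for $j=0,\dots,l$. Choose distinct $\iota,\iota'\in\{0,\dots,l\}$ and put $s=\sum_{j\ne\iota,\iota'}s_j$. Then, for $Q\in\D_a$, $R\in\D_b(Q)$, and $F_j\in\Sch(\R^n)$,
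$$\|T_\tau\vec F\|_{k,R}\lesssim_M2^{-ns/2}\prod_{j=1}^l\mathcal N_k(F_j,Q).$$
If $\tau$ is independent of $x$, then $R$ may be replaced by $Q$.
\end{lemma}

\begin{proof}
Suppose first that $\tau$ is independent of $x$. Let $\mu$ be a bounded multiplier with the stated support. For $H_0,\dots,H_l\in\Sch(\R^n)$,
$$\Big|\int T_\mu\vec H\cdot H_0\Big|\le\|\mu\|_\infty\int_{\operatorname{supp}\mu}|\wh{H_0}(-\xi_0)|\prod_{j=1}^l|\wh{H_j}(\xi_j)|\,d\vec\xi.$$
Use the $\xi_j$ with $j\ne\iota$ as coordinates; the Jacobian is $1$. Apply the Cauchy--Schwarz inequality first in $\xi_{\iota'}$ and then in each of the other $l-1$ variables, which range over balls. This gives
$$\|T_\mu\vec H\|_{L^2}\lesssim2^{(l-1)kn/2-ns/2}\|\mu\|_\infty\prod_{j=1}^l\|H_j\|_{L^2}.$$
The spectrum of $T_\mu\vec H$ lies in $|\xi|\le2^{k+L+2}$. Hence the Plancherel--P\'olya inequality yields
\begin{equation}\label{global}
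\|T_\mu\vec H\|_{k,Q}\lesssim2^{kn/2}\|T_\mu\vec H\|_{L^2}\lesssim2^{-ns/2}\|\mu\|_\infty\prod_{j=1}^l2^{kn/2}\|H_j\|_{L^2}.
\end{equation}

Now let $\eta(y)=(1+4^a|y-x_Q|^2)^M$ and $H_j=F_j/\eta$, so that $2^{kn/2}\|H_j\|_{L^2}\lesssim\mathcal N_k(F_j,Q)$. Expand
$$\eta(y)=\sum_{|\gamma|\le2M}\eta_\gamma(x)\big(2^a(x-y)\big)^\gamma,$$
where $|\eta_\gamma|\lesssim1$ on $Q$. Inserting this in the kernel representation of $T_\tau$, we see that on $Q$
$$|T_\tau\vec F|\lesssim\sum_{|\beta|\le2Ml}|T_{\mu_\beta}\vec H|,\qquad\mu_\beta=2^{a|\beta|}\partial^\beta\tau.$$
Each $\mu_\beta$ is bounded and has the stated support, so \eqref{global} proves the claim with $Q$ in place of $R$.

For general $\tau$, put $G(z,x)=T_{\tau(z,\cdot)}\vec F(x)$. Sobolev's inequality on $R$ gives, for $x\in R$,
$$|G(x,x)|\lesssim\sum_{|\alpha|\le n}\frac1{|R|}\int_R2^{-b|\alpha|}|\partial_z^\alpha G(z,x)|\,dz.$$
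The multipliers $2^{-b|\alpha|}\partial_z^\alpha\tau(z,\cdot)$ are $k$-adapted uniformly in $z$. Minkowski's inequality and the first case complete the proof.
\end{proof}

\section{Main estimates for weighted norms}\label{seckey}

\subsection{Key estimates}
The first proposition will be applied to the output of the operator.

\begin{proposition}\label{output}
Let $u$ be a locally integrable weight, $0<q<\infty$, $0\le\vartheta<1$, and $1/r=\max(1/q-1/2,0)$. For $R\in\D_{\lfloor\vartheta k\rfloor}$ put $U_k(R)=\|\{u(I)^{1/q}\}_{I\in\D_k(R)}\|_{\ell^r}$.
\begin{enumerate}
\item For every $k\in\N_0$ and every continuous $g$,
$$\|g\|_{L^q(u)}^q\le\sum_{R\in\D_{\lfloor\vartheta k\rfloor}}\big(U_k(R)\|g\|_{k,R}\big)^q.$$
\item Let $u\in\At$ and let $\mathcal K\subset\N_0$ be finite. For $k\in\mathcal K$, let $g_k\in\Sch(\R^n)$ have spectrum in $2^{i_k-2}\le|\xi|\le2^{i_k+2}$, where the $i_k$ are distinct positive integers. Then
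$$\Big\|\sum_{k\in\mathcal K}g_k\Big\|_{L^q(u)}^q\lesssim\sum_{k\in\mathcal K}\sum_{R\in\D_{\lfloor\vartheta k\rfloor}}\big(U_k(R)\|g_k\|_{k,R}\big)^q,$$
with a constant independent of $\mathcal K$ and of the $i_k$.
\end{enumerate}
\end{proposition}

The second proposition will be applied to each input. We drop the index $j$ and write $q,w,\omega,W_k$ for $p_j,w_j,\omega_j,W_{j,k}$. Fix $N\ge0$ and $M$ with $(M-N)\min(1,q)>n$, and put
$$\wt W_k(Q)=\sup_{Q'\in\D_a}\frac{W_k(Q')}{\dd(Q,Q')^N},\qquad c_k(F,Q)=\frac{\mathcal N_k(F,Q)}{\wt W_k(Q)}.$$

\begin{proposition}\label{input}
Let $1<q<\infty$ and $f\in\Sch(\R^n)$, and suppose that all $\wt W_k(Q)$ are finite.
\begin{enumerate}
\item If $P=S_i$ or $P=\Delta_i$ with $a(k)\le i\le k+L$, then
$$\big\|\{c_k(Pf,Q)\}_{Q\in\D_{a(k)}}\big\|_{\ell^q}\lesssim\|f\|_{L^q(w)}.$$
\item Let $\omega\in\At$ and let $\mathcal K\subset\N_0$ be finite. If the $i_k$, $k\in\mathcal K$, are distinct positive integers with $a(k)\le i_k\le k+L$, then
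$$\big\|\{c_k(\Delta_{i_k}f,Q)\}_{k\in\mathcal K,\,Q\in\D_{a(k)}}\big\|_{\ell^q}\lesssim\|f\|_{L^q(w)},$$
with a constant independent of $\mathcal K$ and of the $i_k$.
\end{enumerate}
\end{proposition}

We need three lemmas. The first collects known facts: see \cite[Chapter 7]{Gr} for (1), and Bui \cite{Bu} for (2) and (3).

\begin{lemma}\label{known}
Let $u\in A_\infty$ and $0<q<\infty$.
\begin{enumerate}
\item The weight $u$ is doubling, and there is $\epsilon>0$ such that $u(E)\lesssim(|E|/|J|)^\epsilon u(J)$ for all cubes $J$ and measurable $E\subset J$.
\item There is $\Lambda>0$ such that, if $g_i\in\Sch(\R^n)$ has spectrum in $|\xi|\le2^{i+3}$ for $i\ge0$, and $g_i^*(x)=\sup_y(1+2^i|y|)^{-\Lambda}|g_i(x-y)|$, then
$$\Big\|\Big(\sum_i(g_i^*)^2\Big)^{1/2}\Big\|_{L^q(u)}\lesssim\Big\|\Big(\sum_i|g_i|^2\Big)^{1/2}\Big\|_{L^q(u)}.$$
\item $\|f\|_{h^q(u)}\sim\|(\sum_{i\ge0}|\Delta_if|^2)^{1/2}\|_{L^q(u)}$.
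\end{enumerate}
\end{lemma}

\begin{lemma}\label{LP}
Let $u\in\At$ and $0<q<\infty$. If finitely many $g_i\in\Sch(\R^n)$, $i\ge1$, have spectra in $2^{i-2}\le|\xi|\le2^{i+2}$, then
$$\Big\|\sum_ig_i\Big\|_{L^q(u)}\lesssim\Big\|\Big(\sum_i|g_i|^2\Big)^{1/2}\Big\|_{L^q(u)}.$$
\end{lemma}

\begin{proof}
Write $u=Z^qu'$ with $Z$ temperate and $u'\in A_\infty$. Convolution with a nonzero nonnegative Schwartz function replaces $Z$ by a comparable function. So we may assume that $Z$ has spectrum in $|\xi|\le1/4$. Then $G_i=Zg_i$ is a Schwartz function with spectrum in $2^{i-3}\le|\xi|\le2^{i+3}$. Hence $\Delta_jG_i=0$ for $|i-j|>4$, and $|\Delta_jG_i|\lesssim G_i^*$ otherwise. Since $\|G\|_{L^q(u')}\le\|G\|_{h^q(u')}$ for $G=\sum_iG_i$, the claim follows from Lemma \ref{known} (3) and (2).
\end{proof}

The last lemma is where the assumption $\rho,\delta<1$ is essential.

\begin{lemma}\label{carleson}
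Let $u\in\At$, $0\le\vartheta<1$, and $1<t<\infty$. For each $k\in\N_0$ and $R\in\D_{\lfloor\vartheta k\rfloor}$, choose one cube $I_{k,R}\in\D_k(R)$. Then, uniformly in this choice,
$$\sum_{k,R}u(I_{k,R})\big(\av h^u_{I_{k,R}}\big)^t\lesssim\int h^tu,\qquad h\ge0.$$
\end{lemma}

\begin{proof}
By the dyadic Carleson embedding theorem, it suffices to show that the sum of $u(I_{k,R})$ over $I_{k,R}\subset J$ is $\lesssim u(J)$ for every dyadic $J$. We may assume $J\in\D_i$ with $i\ge0$. For $k\ge i$, let $E_k$ be the union of the cubes $I_{k,R}$ contained in $J$. If $\lfloor\vartheta k\rfloor\ge i$, then $|E_k|/|J|=2^{-n(k-\lfloor\vartheta k\rfloor)}$. Otherwise $J$ contains at most one such cube, and $|E_k|/|J|\le2^{-n(k-i)}$. In both cases
$$|E_k|/|J|\le2^{-n(1-\vartheta)(k-i)}.$$
A temperate function is comparable to a constant on $J$, so the inequality in Lemma \ref{known} (1) holds for $u$ on $J$. Therefore $\sum_{k\ge i}u(E_k)\lesssim u(J)$.
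\end{proof}

\subsection{Proofs of the key estimates}

\begin{proof}[Proof of Proposition \ref{output}]
We have $\int_R|g|^qu\le\sum_{I\in\D_k(R)}u(I)\sup_I|g|^q$. So (1) follows from H\"older's inequality if $q\le2$, and from $\ell^2\subset\ell^q$ if $q\ge2$.

For (2), Lemma \ref{LP} reduces matters to estimating $G=(\sum_k|g_k|^2)^{1/2}$. If $q\le2$, then $G^q\le\sum_k|g_k|^q$ and (1) applies. Let $q>2$ and $t=(q/2)'$, and take $h\ge0$ with $\|h\|_{L^t(u)}\le1$. Let $I_{k,R}$ maximize $\int_Ihu$ over $I\in\D_k(R)$. Since $u(I_{k,R})^{2/q}\le U_k(R)^2$,
$$\int G^2hu\le\sum_{k,R}\|g_k\|_{k,R}^2\int_{I_{k,R}}hu\le\sum_{k,R}\big(U_k(R)\|g_k\|_{k,R}\big)^2\,u(I_{k,R})^{1/t}\av h^u_{I_{k,R}}.$$
By H\"older's inequality and Lemma \ref{carleson}, this is
$$\lesssim\Big(\sum_{k,R}\big(U_k(R)\|g_k\|_{k,R}\big)^q\Big)^{2/q}.$$
Taking the supremum over $h$ proves (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{input}]
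Since $\dd(Q,Q'')\le\dd(Q,Q')\dd(Q',Q'')$, we have
\begin{equation}\label{slow}
W_k(Q')\le\wt W_k(Q')\le\dd(Q,Q')^N\wt W_k(Q).
\end{equation}
The matrix $\dd(Q,Q')^{N-M}$ is bounded on $\ell^q$ and on $\ell^{q'}$. Hence
\begin{equation}\label{notail}
\big\|\{c_k(F,Q)\}_Q\big\|_{\ell^q}\lesssim\Big\|\Big\{\frac{2^{kn/2}\|F\|_{L^2(Q)}}{\wt W_k(Q)}\Big\}_Q\Big\|_{\ell^q}.
\end{equation}

We prove (2) by duality. Let $h_k\in C_c^\infty(\R^n)$. Lemma \ref{local}, in its linear case, gives $\|\Delta_{i_k}h_k\|_{k,Q}\lesssim\mathcal N_k(h_k,Q)$. Apply Proposition \ref{output} (2) with $(u,q,\vartheta)$ replaced by $(\omega,q',\rho)$. As $1/q'-1/2=1/2-1/q$, the quantity $U_k(Q)$ there equals $2^{-kn}W_k(Q)$. Using \eqref{slow}, we get
\begin{align*}
\Big\|\sum_k\Delta_{i_k}h_k\Big\|_{L^{q'}(\omega)}^{q'}&\lesssim\sum_{k,Q}\big(2^{-kn}W_k(Q)\,\mathcal N_k(h_k,Q)\big)^{q'}\\
&\lesssim\sum_{k,Q}\big(2^{-kn/2}\wt W_k(Q)\|h_k\|_{L^2(Q)}\big)^{q'}.
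\end{align*}
On the other hand,
$$\Big|\sum_k\int h_k\,\Delta_{i_k}f\Big|\le\|f\|_{L^q(w)}\Big\|\sum_k\Delta_{i_k}h_k\Big\|_{L^{q'}(\omega)}.$$
Taking the supremum over $\{h_k\}$ shows that the $\ell^q$ norm in $(k,Q)$ of $2^{kn/2}\|\Delta_{i_k}f\|_{L^2(Q)}/\wt W_k(Q)$ is $\lesssim\|f\|_{L^q(w)}$. Together with \eqref{notail}, this gives (2). The same argument with a single $k$, using Proposition \ref{output} (1), gives (1).
\end{proof}

\section{Sufficiency: Proof of Theorem \ref{thmgen} (2) and Theorem \ref{thmmain}}\label{secsuf}

Fix $N$ such that all $\Gamma_k=\Gamma_k^N$ are finite, and fix $M$ large. Let $\wt W_{j,k}$ and $c_{j,k}$ be the quantities of Section \ref{seckey} for the $j$-th input. By definition,
$$V_k(Q)\prod_{j=1}^l\wt W_{j,k}(Q)\le\Gamma_k,\qquad Q\in\D_a.$$
All factors on the left are positive, so they are finite. We normalize $\|f_j\|_{L^{p_j}(w_j)}=1$.

Let $\tau$ and $s$ be as in Lemma \ref{local}. Summing that lemma over $R\in\D_b(Q)$ and then over $Q$, we obtain
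\begin{equation}\label{basic}
\sum_{R\in\D_b}\big(U_k(R)\|T_\tau\vec F\|_{k,R}\big)^p\lesssim\big(2^{-ns/2}\Gamma_k\big)^p\sum_{Q\in\D_a}\prod_{j=1}^lc_{j,k}(F_j,Q)^p.
\end{equation}
Since $1/p\le\sum_j1/p_j$, sequences on any countable set satisfy
\begin{equation}\label{holder}
\|z_1\cdots z_l\|_{\ell^p}\le\|z_1\|_{\ell^{p_1}}\cdots\|z_l\|_{\ell^{p_l}}.
\end{equation}
Thus Propositions \ref{output} (1) and \ref{input} (1) give, with no further assumption on the weights,
\begin{equation}\label{single}
\|T_\tau(P_1f_1,\dots,P_lf_l)\|_{L^p(v)}\lesssim2^{-ns/2}\Gamma_k
\end{equation}
whenever each $P_j$ is some $S_i$ or $\Delta_i$ with $a\le i\le k+L$.

\subsection{Proof of Theorem \ref{thmgen} (2)}
The symbol $\sigma_k$ is supported in $|\vec\xi|\le2^{k+1}$, so we may replace each $f_j$ by $S_{k+1}f_j$. Then \eqref{single} with $s=0$ gives $\|T_{\sigma_k}\vec f\|_{L^p(v)}\lesssim2^{km}\Gamma_k$. It remains to sum in $k$, using the subadditivity of $\|\cdot\|_{L^p(v)}^{p_*}$. \qed

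\subsection{Proof of Theorem \ref{thmmain}}
Necessity is contained in Theorem \ref{thmgen} (1), which is proved in the next section. Assume now that $2^{km}\Gamma_k\lesssim1$ and $v,\omega_1,\dots,\omega_l\in\At$. Put $\theta=(1+\kappa)/2$ and $e=e(k)=\lceil\theta k\rceil$, so that $a\le b\le e\le k$.

\medskip
\noindent{\bf Removing high frequencies in $x$.}
This step is standard; compare \cite{CDY}. Let $\sigma_k^\flat=\varphi_{e-3}(D_x)\sigma_k$. Then $2^{-km}\sigma_k^\flat$ is $k$-adapted. So is $2^{-km}2^{e-b}(\sigma_k-\sigma_k^\flat)$, because $\|g-\varphi_{e-3}(D)g\|_\infty\lesssim2^{-e}\|\nabla g\|_\infty$. By \eqref{single},
$$\|T_{\sigma_k-\sigma_k^\flat}\vec f\|_{L^p(v)}\lesssim2^{b-e}\le2^{-(\theta-\kappa)k},$$
and these terms can be summed.

\medskip
\noindent{\bf Decomposing the $l+1$ frequencies.}
For fixed $k$, let $\pi_e=\varphi_e$ and $\pi_i=\psi_i$ for $e<i\le k+L$. On the support of $\sigma_k^\flat$ we have $\sum_i\pi_i(\xi_j)=1$ for each $j=0,\dots,l$. For $\vec s=(s_0,\dots,s_l)\in\N_0^{l+1}$, write $i_j=k+L-s_j$ and $|\vec s|=\sum_js_j$. When all $i_j\ge e$, let $G_{k,\vec s}$ be the result of applying to $\vec f$ the operator with symbol $\sigma_k^\flat\prod_{j=0}^l\pi_{i_j}(\xi_j)$. Then $T_{\sigma_k^\flat}\vec f=\sum_{\vec s}G_{k,\vec s}$, and
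$$G_{k,\vec s}=T_\tau\big(\pi_{i_1}(D)f_1,\dots,\pi_{i_l}(D)f_l\big),\qquad\tau=\sigma_k^\flat\,\pi_{i_0}(\xi_0)\prod_{j=1}^l\varphi_{i_j+1}(\xi_j).$$
As $i_j\ge a$, the symbol $2^{-km}\tau$ satisfies the hypotheses of Lemma \ref{local}.

If $G_{k,\vec s}\ne0$, then two of the $s_j$ are bounded in terms of $l$ and $L$. This is clear for $k=0$. For $k\ge1$, at each point of the support some $j\ge1$ has $|\xi_j|\ge2^{k-1}/l$. Since $\xi_j$ is a signed sum of the other $l$ frequencies, one of those has length at least $2^{k-1}/l^2$. Taking these two indices as $\iota$ and $\iota'$, we may use \eqref{basic} and \eqref{single} with $|\vec s|$ in place of $s$.

\medskip
\noindent{\bf The case when $i_j=e$ for some $j$.}
Here $|\vec s|\ge k+L-e\ge(1-\theta)k$. So each $\vec s$ occurs for at most $1+|\vec s|/(1-\theta)$ values of $k$. By \eqref{single}, the sum of $\|G_{k,\vec s}\|_{L^p(v)}^{p_*}$ over all these terms is
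$$\lesssim\sum_{\vec s}(1+|\vec s|)\,2^{-np_*|\vec s|/2}\lesssim1.$$

\medskip
\noindent{\bf The case when $i_j>e$ for all $j$.}
Fix $\vec s$, and let $\mathcal K$ be any finite set of indices $k$ that belong to this case. The $x$-spectrum of $\sigma_k^\flat$ lies in the ball of radius $2^{e-2}\le2^{i_0-3}$. Therefore the Schwartz function $G_{k,\vec s}$ has spectrum in $2^{i_0-2}\le|\xi|\le2^{i_0+2}$. For each $j$, the integers $i_j=k+L-s_j$ are positive and distinct as $k$ runs over $\mathcal K$. We apply, in order, Proposition \ref{output} (2) with $\vartheta=\kappa$, then \eqref{basic}, \eqref{holder}, and Proposition \ref{input} (2). This gives
\begin{align*}
\Big\|\sum_{k\in\mathcal K}G_{k,\vec s}\Big\|_{L^p(v)}&\lesssim2^{-n|\vec s|/2}\Big(\sum_{k\in\mathcal K}\sum_{Q\in\D_{a(k)}}\prod_{j=1}^lc_{j,k}(\Delta_{k+L-s_j}f_j,Q)^p\Big)^{1/p}\\
&\lesssim2^{-n|\vec s|/2},
\end{align*}
uniformly in $\mathcal K$ and $\vec s$. Summing the $p_*$-th powers over $\vec s$ finishes the proof. \qed

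\section{Necessity: Proof of Theorem \ref{thmgen} (1)}\label{secnec}

\subsection{A discrete lower bound}
For a finitely supported sequence $B$ on $\Z^n$, write $\wh B(\theta)=\sum_\mu B(\mu)e^{-2\pi i\mu\cdot\theta}$. For a function $c$ on a torus, write $\check c(\nu)=\int c(\theta)e^{2\pi i\nu\cdot\theta}d\theta$. For $c\in L^\infty((\T^n)^l)$, define
\begin{align*}
\mathcal T_c\vec B(\mu)&=\sum_{\mu_1,\dots,\mu_l}\check c(\mu-\mu_1,\dots,\mu-\mu_l)\prod_{j=1}^lB_j(\mu_j)\\
&=\int c(\vec\theta)\prod_{j=1}^l\wh{B_j}(\theta_j)\,e^{2\pi i\mu\cdot(\theta_1+\dots+\theta_l)}\,d\vec\theta.
\end{align*}

\begin{lemma}\label{discrete}
Let $A_1,\dots,A_l$ be finitely supported nonnegative sequences on $\Z^n$ with $\|A_j\|_{\ell^2}=1$. There are sequences $B_j$ with $|B_j|=A_j$ that have the following property. For every finitely supported $u\ge0$ on $\Z^n$, there is $c$ with $\|c\|_\infty\le1$ and
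$$\|u\,\mathcal T_c\vec B\|_{\ell^p}\gtrsim_{l,p}\|u\|_{\ell^{r_0}}.$$
\end{lemma}

\begin{proof}
If the entries of a unit vector $B\in\ell^2$ are given independent random signs, the expectation of $\|\wh B\|_{L^4}^4$ is at most $3$. So we can choose $B_j=\pm A_j$, entry by entry, with $\|\wh{B_j}\|_{L^4}^4\le3$. By H\"older's inequality, $\|\wh{B_j}\|_{L^1}\ge3^{-1/2}$. The function $F=|\wh{B_1}|*\dots*|\wh{B_l}|$ satisfies $\int F\ge3^{-l/2}$ and $\|F\|_{L^2}\le1$. Hence the set $E=\{F\ge3^{-l/2}/2\}$ has measure at least $3^{-l}/4$.

If $\gamma$ is a function on $\T^n$ with $|\gamma|\le\chi_E$, then
$$c(\vec\theta)=\frac\gamma F(\theta_1+\dots+\theta_l)\prod_{j=1}^l\overline{\operatorname{sgn}\wh{B_j}(\theta_j)}$$
satisfies $\|c\|_\infty\le2\cdot3^{l/2}$ and $\mathcal T_c\vec B=\check\gamma$. It therefore suffices to prove
$$\mathfrak a:=\sup_{|\gamma|\le\chi_E}\|u\check\gamma\|_{\ell^p}\gtrsim\|u\|_{\ell^{r_0}}.$$
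Note that translating $E$ does not change $\mathfrak a$.

We have $\|ug\|_{\ell^p}\le\|u\|_{\ell^{r_0}}\|g\|_{\ell^2}$ for all $g$, with equality for some finitely supported unit vector $g$. After a change of signs, this $g$ also satisfies $\|\wh g\|_{L^4}^4\le3$. Let $J\in\N$. Averaging over translations shows that there are $J$ translates $E_1,\dots,E_J$ of $E$ that cover $\T^n$ except for a set of measure at most $(1-3^{-l}/4)^J$. Let $X$ be the union of this set and $\{|\wh g|>J\}$. If $J=J(l)$ is large, then
$$\|\wh g\chi_X\|_{L^2}\le3^{1/4}|X|^{1/4}\le1/2.$$
Moreover, $\wh g-\wh g\chi_X=\gamma_1+\dots+\gamma_J$ with $|\gamma_i|\le J\chi_{E_i}$. Consequently,
$$\|u\|_{\ell^{r_0}}^{p_*}=\|ug\|_{\ell^p}^{p_*}\le J(J\mathfrak a)^{p_*}+2^{-p_*}\|u\|_{\ell^{r_0}}^{p_*}.$$
Absorbing the last term proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thmgen} (1)}
Let $\|T_\sigma\|$ be the best constant in \eqref{main}. By Fatou's lemma, it is lower semicontinuous on the Fr\'echet space $\MS$, and its $p_*$-th power is subadditive. By Baire's theorem, there is $N$ such that
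\begin{equation}\label{baire}
\|T_\sigma\|\lesssim|\sigma|_N:=\max_{|\alpha|+|\beta|\le N}\sup_{x,\vec\xi}\frac{|\partial_x^\alpha\partial_{\vec\xi}^\beta\sigma(x,\vec\xi)|}{(1+|\vec\xi|)^{m+\delta|\alpha|-\rho|\beta|}}.
\end{equation}
When $\delta\le\rho$, we apply this argument in the closed subspace of symbols independent of $x$.

Choose $\Psi\in C_c^\infty(\R^n)$, supported in $[-2,2]^n$ and equal to $1$ on $[-1,1]^n$. By adding a function supported away from $[-1,1]^n$, we can make any finite number of its moments vanish. So we may assume that $\Omega(\vec\eta)=\prod_j\wh\Psi(\eta_j)$ satisfies
\begin{equation}\label{Omega}
|\partial^\beta\Omega(\vec\eta)|\lesssim\min(|\vec\eta|,|\vec\eta|^{-1})^{|m|+N},\qquad|\beta|\le N.
\end{equation}
Fix $k$ and $Q_0,\dots,Q_l\in\D_a$. Put $\dd_*=\max_j\dd(Q_0,Q_j)$ and $I_\mu=2^{-k}(\mu+[0,1)^n)$.

\medskip
\noindent{\bf The test functions.}
For $I_\mu\subset Q_j$, take any number $0<\lambda_{j,\mu}<\lambda_j(I_\mu)$. Since $w_j$ is locally integrable, smooth functions supported in the interior of $I_\mu$ are dense in $L^{p_j}(I_\mu,w_j)$. By duality, there is such a function $\phi_{j,\mu}$ with
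$$2^{kn}\int\phi_{j,\mu}=1,\qquad\|\phi_{j,\mu}\|_{L^{p_j}(w_j)}\le\lambda_{j,\mu}^{-1}.$$
Let $Y_j$ be the $\ell^{r_j}$ norm of $\{\lambda_{j,\mu}\}_{I_\mu\subset Q_j}$. Choose a coset $\Lambda_j$ of $3\Z^n$ that carries a fixed proportion of this norm. By the case of equality in H\"older's inequality (a single spike if $p_j\le2$), there is $A_j\ge0$, supported in $\{\mu\in\Lambda_j:I_\mu\subset Q_j\}$, with
$$\|A_j\|_{\ell^2}=1,\qquad\big\|\{A_j(\mu)/\lambda_{j,\mu}\}_\mu\big\|_{\ell^{p_j}}\lesssim Y_j^{-1}.$$
Take $B_j$ from Lemma \ref{discrete} and set $f_j=\sum_\mu B_j(\mu)\phi_{j,\mu}$. The supports are disjoint, so
\begin{equation}\label{testnorm}
\|f_j\|_{L^{p_j}(w_j)}\lesssim Y_j^{-1}.
\end{equation}

\medskip
\noindent{\bf The symbol.}
Choose $\mathcal R\subset\D_b(Q_0)$ such that the doubles $2R$, $R\in\mathcal R$, are disjoint and $\sum_{R\in\mathcal R}U_k(R)^p\gtrsim V_k(Q_0)^p$. If $\delta>\rho$, let $\zeta_R$ be smooth, supported in $2R$, equal to $1$ on $R$, and such that $|\partial^\alpha\zeta_R|\lesssim2^{b|\alpha|}$. If $\delta\le\rho$, then $\mathcal R=\{Q_0\}$, and we take $\zeta_{Q_0}\equiv1$.

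For $R\in\mathcal R$, choose a coset $\Lambda_R$ of $3\Z^n$ such that the sequence
$$u_R(\mu)=v(I_\mu)^{1/p}\quad\text{if }\mu\in\Lambda_R\text{ and }I_\mu\subset R,\qquad u_R(\mu)=0\quad\text{otherwise,}$$
satisfies $\|u_R\|_{\ell^{r_0}}\gtrsim U_k(R)$. Let $c_R$ be the function that Lemma \ref{discrete} provides for $u_R$.

Take $H\sim\dd_*2^{k-a}$ so large that $|(\mu-\mu_1,\dots,\mu-\mu_l)|\le H$ whenever $I_\mu\subset Q_0$ and $I_{\mu_j}\subset Q_j$. Put
$$K_R(\vec\nu)=\check c_R(\vec\nu)\,\varphi(|\vec\nu|/H)\prod_{j=1}^l\chi_{\Lambda_R-\Lambda_j}(\nu_j).$$
The sequence $(\vec\nu/H)^\beta\varphi(|\vec\nu|/H)$ consists of the Fourier coefficients of a measure on $(\T^n)^l$ with total variation $O_\beta(1)$. The same is true of the characteristic function of a coset. Hence $|\partial^\beta\wh{K_R}|\lesssim H^{|\beta|}$. Define
$$\sigma(x,\vec\xi)=2^{km}\sum_{R\in\mathcal R}\zeta_R(x)\,\wh{K_R}(2^{-k}\vec\xi)\,\Omega(2^{-k}\vec\xi).$$
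This symbol belongs to $\MS$. For $|\alpha|+|\beta|\le N$, \eqref{Omega} gives
$$|\partial_x^\alpha\partial_{\vec\xi}^\beta\sigma|\lesssim\dd_*^N\,2^{k(m+\delta|\alpha|-\rho|\beta|)}\min\big(2^{-k}|\vec\xi|,2^k/|\vec\xi|\big)^{|m|+N}.$$
Since $\big|m+\delta|\alpha|-\rho|\beta|\big|\le|m|+N$, it follows that $|\sigma|_N\lesssim\dd_*^N$.

\medskip
\noindent{\bf The lower bound.}
Let $x\in I_\mu\subset R$, where $R\in\mathcal R$ and $\mu\in\Lambda_R$. Then
$$T_\sigma\vec f(x)=2^{km}\sum_{\vec\nu}K_R(\vec\nu)\prod_{j=1}^l\sum_{\mu_j}B_j(\mu_j)\,2^{kn}\!\int\Psi\big(2^k(x-y)-\nu_j\big)\phi_{j,\mu_j}(y)\,dy.$$
In every nonzero term we have $\mu-\mu_j-\nu_j\in3\Z^n$, and $2^k(x-y)\in\mu-\mu_j+(-1,1)^n$ on the support of $\phi_{j,\mu_j}$. Therefore
\begin{equation}\label{exact}
2^{kn}\int\Psi\big(2^k(x-y)-\nu_j\big)\phi_{j,\mu_j}(y)\,dy=\begin{cases}1,&\nu_j=\mu-\mu_j,\\0,&\text{otherwise.}\end{cases}
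\end{equation}
Thus $T_\sigma\vec f(x)=2^{km}\mathcal T_{c_R}\vec B(\mu)$, and
$$\|T_\sigma\vec f\|_{L^p(v)}^p\ge2^{kmp}\sum_{R\in\mathcal R}\|u_R\mathcal T_{c_R}\vec B\|_{\ell^p}^p\gtrsim\big(2^{km}V_k(Q_0)\big)^p.$$
Combining this with \eqref{baire} and \eqref{testnorm}, we obtain $2^{km}V_k(Q_0)\prod_jY_j\lesssim\dd_*^N$. Letting $\lambda_{j,\mu}$ increase to $\lambda_j(I_\mu)$ gives $2^{km}\Gamma_k^N\lesssim1$. \qed

\section{Hardy spaces: Proof of Theorem \ref{thmH}}

\subsection{Sufficiency}
In Section \ref{secsuf}, the norms of the inputs enter only through Proposition \ref{input}. So it is enough to prove both parts of that proposition with $h^q(w)$ in place of $L^q(w)$. Here $w\in A_\infty$, $0<q\le\infty$, and
$$W_k(Q)=\big\|\{w(I)^{-1/q}\}_{I\in\D_k(Q)}\big\|_{\ell^r},\qquad\frac1r=\max\Big(\frac12-\frac1q,0\Big).$$
The estimate \eqref{notail} remains valid, and $2^{kn/2}\|F\|_{L^2(Q)}\le\|F\|_{k,Q}$. Thus we need only bound the $\ell^q$ norms of $\|F\|_{k,Q}/W_k(Q)$. H\"older's inequality gives
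\begin{equation}\label{hardyone}
\frac{\|F\|_{k,Q}}{W_k(Q)}\le\Big\|\big\{w(I)^{1/q}\sup_I|F|\big\}_{I\in\D_k(Q)}\Big\|_{\ell^q}.
\end{equation}
This proves both parts when $q=\infty$. Let $q<\infty$.

If $P=S_i$ or $\Delta_i$ with $i\le k+L$, then $\sup_I|Pf|\lesssim\inf_I(Pf)^*$ for $I\in\D_k$. Lemma \ref{known} (2), applied to one function, gives $\|(Pf)^*\|_{L^q(w)}\lesssim\|Pf\|_{L^q(w)}\le2\|f\|_{h^q(w)}$. So part (1) follows from \eqref{hardyone}.

For part (2), put $F_k=\Delta_{i_k}f$ and $G=(\sum_k(F_k^*)^2)^{1/2}$. By Lemma \ref{known},
\begin{equation}\label{G}
\sum_k\sum_{I\in\D_k}\chi_I\sup_I|F_k|^2\lesssim G^2,\qquad\|G\|_{L^q(w)}\lesssim\|f\|_{h^q(w)}.
\end{equation}
For $q\ge2$, the claim follows from \eqref{hardyone}, \eqref{G}, and $\ell^2\subset\ell^q$.

Let $q<2$, so that $W_k(Q)^{-q}=\min_{I\in\D_k(Q)}w(I)$. We may assume that some $F_k\ne0$, and then $G$ is locally bounded away from zero. Let $I_{k,Q}$ minimize $\nu(I)=\int_IG^{q-2}w$ over $I\in\D_k(Q)$. By \eqref{G},
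$$\sum_{k,Q}\|F_k\|_{k,Q}^2\,\nu(I_{k,Q})\lesssim\int G^qw.$$
Jensen's inequality gives $(\av{G^{q-2}}_I^w)^{-q/2}\le(\av{G^{q/2}}_I^w)^{2-q}$, that is,
$$w(I)\le\nu(I)^{q/2}\Big(w(I)\big(\av{G^{q/2}}^w_I\big)^2\Big)^{1-q/2}.$$
Hence, by H\"older's inequality and Lemma \ref{carleson} with $\vartheta=\rho$ and $t=2$,
$$\sum_{k,Q}\frac{\|F_k\|_{k,Q}^q}{W_k(Q)^q}\le\sum_{k,Q}\|F_k\|_{k,Q}^q\,w(I_{k,Q})\lesssim\Big(\int G^qw\Big)^{q/2}\Big(\int G^qw\Big)^{1-q/2}.$$
In view of \eqref{G}, this proves part (2).

\subsection{Necessity}
We repeat Section \ref{secnec} with $\lambda_{j,\mu}=w_j(I_\mu)^{-1/p_j}$ and with different functions $\Psi$ and $\phi_{j,\mu}$. Let $L_1$ be a large integer. We now require $\Psi(z)=z_1^{L_1}/L_1!$ on $[-1,1]^n$, keeping the support condition and \eqref{Omega}. Take $\phi^0\in C_c^\infty((0,1)^n)$ with $\int\phi^0=1$, and put
$$\phi_{j,\mu}(y)=(\partial_1^{L_1}\phi^0)(2^ky-\mu).$$
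Integration by parts shows that \eqref{exact} still holds. It also gives
$$\sup_{t>0}|\phi_t*\phi_{j,\mu}|\lesssim(1+|\mu-\mu'|)^{-n-L_1}\quad\text{on }I_{\mu'}.$$
By doubling, $w_j(I_{\mu'})\lesssim(1+|\mu-\mu'|)^Cw_j(I_\mu)$ for some $C$. Therefore, if $L_1$ is large enough,
$$\Big\|\sum_\mu B_j(\mu)\phi_{j,\mu}\Big\|_{h^{p_j}(w_j)}\lesssim\big\|\{B_j(\mu)/\lambda_{j,\mu}\}_\mu\big\|_{\ell^{p_j}}.$$
This replaces \eqref{testnorm}, and the rest of the argument is unchanged. \qed

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{corCV}]
Here $r_0=r_1=\infty$, and $V_k(Q_0)W_{1,k}(Q_1)$ is the maximum of $(\av w_I\av{w^{-1}}_J)^{1/2}$ over $I\in\D_k(Q_0)$ and $J\in\D_k(Q_1)$. Every cube is covered by $2^n$ dyadic cubes of comparable size. Hence $(w,w)\in\mathcal A^0_{\rho,\delta}$ is equivalent to \eqref{CVcond}, and necessity follows from Theorem \ref{thmgen} (1).

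Conversely, assume \eqref{CVcond}. Let $Z(x)=\av w_{Q(x)}$, where $Q(x)$ is the cube of $\D_0$ containing $x$. Applying \eqref{CVcond} to unit cubes and using $\av w_J\av{w^{-1}}_J\ge1$, we see that $Z$ is temperate and that $\av{w^{-1}}_{Q(x)}\sim1/Z(x)$. The weight $w/Z$ satisfies the $A_2$ condition on cubes of side at most $1$, by \eqref{CVcond} with $I=J$. It also does so on larger cubes, because $w/Z$ and $Z/w$ have bounded averages on unit cubes. Thus $w,w^{-1}\in\At$, and Theorem \ref{thmmain} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corM}]
Since $u_0\cdots u_l=1$, Jensen's inequality and \eqref{limited} give $\av{u_j}_{q_j,P}\lesssim\exp\av{\log u_j}_P$ for each $j$. As $q_0\ge p$ and $q_j\ge p_j'$, the weights $v=u_0^p$ and $\omega_j=u_j^{p_j'}$ satisfy the reverse Jensen inequality. So they belong to $A_\infty$ \cite[Chapter 7]{Gr}. Moreover,
$$v(I)^{1/p}\le|I|^{1/p}\av{u_0}_{q_0,I},\qquad\lambda_j(I)\le|I|^{-1/p_j}\av{u_j}_{q_j,I}.$$
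For a dyadic cube $P$ with $\ell(P)\ge2^{-k}$, H\"older's inequality gives
$$\big\|\{\av u_{q,I}\}_{I\in\D_k(P)}\big\|_{\ell^r}\le(2^{kn}|P|)^{\max(1/q,1/r)}\av u_{q,P}.$$
We have $\max(1/q_0,1/r_0)=1/p-\min(1/t_0,1/2)$ and $\max(1/q_j,1/r_j)=\max(1/t_j,1/2)-1/p_j$. Using $q_0\ge p$ once more to sum over $R$, we obtain
\begin{align*}
V_k(Q)&\le|Q|^{1/p}\,2^{-n(k-b)\min(1/t_0,1/2)}\av{u_0}_{q_0,Q},\\
W_{j,k}(Q)&\le|Q|^{-1/p_j}\,2^{n(k-a)\max(1/t_j,1/2)}\av{u_j}_{q_j,Q}.
\end{align*}
The cubes $Q_0,\dots,Q_l$ lie in a cube of side $\lesssim\dd_*\ell(Q_0)$, where $\dd_*=\max_j\dd(Q_0,Q_j)$. So \eqref{limited} gives $\prod_j\av{u_j}_{q_j,Q_j}\lesssim\dd_*^N$ with $N=n\sum_{j=0}^l1/q_j$. Hence $(v,\vec w)\in\Am$, and Theorem \ref{thmmain} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corP}]
The weights $v,w_j,\omega_j$ are locally integrable powers of $|x'|$, and so they belong to $A_\infty$. For $I_\mu=2^{-k}(\mu+[0,1)^n)$,
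$$v(I_\mu)^{1/p}\sim2^{k(\gamma_0-n/p)}(1+|\mu'|)^{-\gamma_0},\qquad\lambda_j(I_\mu)\sim2^{k(\gamma_j+n/p_j)}(1+|\mu'|)^{-\gamma_j}.$$
The powers of $2^k$ cancel in the product, so
\begin{equation}\label{power}
V_k(Q_0)\prod_{j=1}^lW_{j,k}(Q_j)\sim\prod_{j=0}^l\big\|\{(1+|\mu'|)^{-\gamma_j}\}_{I_\mu\subset Q_j}\big\|_{\ell^{r_j}}.
\end{equation}
Let $H=2^{k-a}$. If all $Q_j$ equal $[0,2^{-a})^n$, then \eqref{power} is comparable to
$$\Pi(H)=\prod_{j=0}^lH^{\max(n/r_j-\gamma_j,\,(n-n_0)/r_j)}(\log2H)^{\epsilon_j},$$
where $\epsilon_j=1/r_j$ if $\gamma_j=n_0/r_j$, and $\epsilon_j=0$ otherwise.

In general, all the indices $\mu$ in \eqref{power} lie in a cube of side $C\dd_*H$. Suppose first that the distance from this cube to $\{\mu'=0\}$ exceeds its side. Then $1+|\mu'|$ is comparable to a constant on it. As $\sum_{j=0}^l\gamma_j=0$, the product is comparable to $\prod_jH^{n/r_j}\lesssim\Pi(H)$. Otherwise $|\mu'|\lesssim\dd_*H$, and the product is $\lesssim\Pi(C\dd_*H)\lesssim\dd_*^N\Pi(H)$ for large $N$.

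Therefore $\Gamma_k^N\sim\Pi(2^{k(1-\rho)})$ for all large $N$, and the corollary follows from Theorem \ref{thmmain}.
\end{proof}

\end{document}
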